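# A short proof of the Belton–Guillot–Khare–Putinar theorem on entrywise positivity preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belton, Guillot, Khare and Putinar determined when a polynomial $c_0+c_1z+\dots+c_{N-1}z^{N-1}+c'z^M$, applied entrywise, preserves positive semidefiniteness of $N\times N$ matrices with entries in a complex disc. We give a short, self-contained proof of the full theorem. Sufficiency follows from one induction based on the triangle inequality, which treats complex matrices of all ranks at once. No determinants, symmetric functions, total positivity or integrals are used. The same argument gives the exact criterion on the disc for power series whose coefficients are nonpositive from degree $N$ on.

## 1. Introduction

For $K\subset\mathbb C$, let $\mathcal P_N(K)$ be the set of positive semidefinite $N\times N$ matrices with entries in $K$. For $A=(a_{ik})$, write $f[A]=(f(a_{ik}))$ and $A^{\circ m}=(a_{ik}^m)$, with $0^0=1$. A function $f$ *preserves positivity* on a set of matrices if $f[A]$ is positive semidefinite for every $A$ in the set. Let $\overline D(0,\rho)=\{z\in\mathbb C:|z|\le\rho\}$.

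**Theorem 1** (Belton–Guillot–Khare–Putinar [1, Theorem 1.1]). *Let $\rho>0$, let $M\ge N\ge1$ be integers, and let*
$$f(z)=\sum_{j=0}^{N-1}c_jz^j+c'z^M$$
*have real coefficients. The following are equivalent.*

1. *$f$ preserves positivity on $\mathcal P_N(\overline D(0,\rho))$.*
2. *Either $c_0,\dots,c_{N-1},c'\ge0$, or $c_0,\dots,c_{N-1}>0$ and $c'\ge-1/\mathcal C$, where*
$$\mathcal C=\sum_{j=0}^{N-1}\binom Mj^2\binom{M-j-1}{N-j-1}^2\frac{\rho^{M-j}}{c_j}.$$
3. *$f$ preserves positivity on the rank-one matrices in $\mathcal P_N((0,\rho))$.*

*For $0\le M<N$ the same equivalence holds, with (2) read as: all coefficients of $f$ are nonnegative.*

The last sentence is the interpretation given in [1, Remark 1.2]. In that case like terms must be collected first, as the example $N=2$, $M=0$, $(c_0,c_1,c')=(2,0,-1)$ shows.

### Previous proofs

The main difficulty is the implication (2)⇒(1). The earlier arguments known to me all treat rank-one matrices first and then pass to higher rank.

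- **Belton, Guillot, Khare and Putinar [1]** expand $\det f[uu^*]$ in Schur polynomials. They use the nonnegativity of the coefficients of these polynomials, their values at $(1,\dots,1)$, and an induction on principal minors. A second induction reaches higher rank. It uses an integral identity of FitzGerald and Horn [5] and a comparison of the thresholds for $f$ and $f'$.

- **Khare and Tao [8]** obtain the sharp threshold for general exponents, for matrices with entries in $[0,\rho]$. Their rank-one step uses the monotonicity of ratios of Schur polynomials, and they formulate the passage to higher rank as an extension principle. See [7] for an exposition and [2] for refinements.

- **Bouthat and Guillot [3]** recently characterized all preservers on $\mathcal P_N((0,\rho))$. For smooth $f$, the conditions are $f^{(k)}\ge0$ for $k<N$ and positive semidefiniteness of the Euler–Hankel matrix $\big((x\frac d{dx})^{i+k}f(x)\big)_{i,k=0}^{N-1}$. From this they recover the thresholds of [1, 8] and extend them to positive mixtures of powers. Their characterization avoids Schur polynomials. It uses Karlin's differential criterion for kernels [6], a descent theorem from $f$ to $f'$, and the extension principle. It concerns positive entries, so it does not by itself give assertion (1).

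### What is new

We replace both stages by one elementary inequality, Lemma 2. Put $t_m=(v^*A^{\circ m}v)^{1/2}$, where $A\in\mathcal P_N(\overline D(0,1))$. The lemma says that the polynomial interpolating $t_0,\dots,t_{N-1}$ *with alternating signs* bounds every later $t_m$. The sharp constant then comes from the Cauchy–Schwarz inequality, because the binomial products in $\mathcal C$ are Lagrange interpolation coefficients.

Sections 2 and 3 contain the whole proof. Beyond basic linear algebra, we use only the Schur product theorem: the entrywise product of two positive semidefinite matrices is positive semidefinite. (If they are the Gram matrices of $(x_i)$ and $(y_i)$, their entrywise product is the Gram matrix of $(x_i\otimes y_i)$.)

Section 4 records an extension that needs no further idea. We do not reprove the results of [3, 8] on general exponents or general functions.

## 2. The comparison lemma

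**Lemma 2.** *Let $A=(a_{ik})$ and $B=(b_{ik})$ be positive semidefinite complex $N\times N$ matrices, with $a_{ii}\le1$ for all $i$. Put*
$$t_m=\Big(\sum_{i,k=1}^N b_{ik}\,a_{ik}^m\Big)^{1/2}\qquad(m=0,1,2,\dots).$$
*Let $p$ be a real polynomial of degree less than $N$ such that*
$$t_j\le(-1)^{N-1-j}p(j)\qquad(0\le j\le N-1).$$
*Then $t_m\le p(m)$ for every integer $m\ge N-1$.*

*Proof.* The matrix $(b_{ik}a_{ik}^m)$ is positive semidefinite by the Schur product theorem, so $t_m$ is a well-defined nonnegative number.

We use induction on $N$. If $N=1$, then $p$ is constant and $t_m\le t_0\le p(0)=p(m)$.

Let $N\ge2$. Write $a_{ik}=x_i^*x_k$ with $x_1,\dots,x_N\in\mathbb C^N$, and define
$$b'_{ik}=b_{ik}\,(x_i-x_N)^*(x_k-x_N),\qquad s_m=\Big(\sum_{i,k=1}^Nb'_{ik}\,a_{ik}^m\Big)^{1/2}.$$
The matrix $B'=(b'_{ik})$ is positive semidefinite by the Schur product theorem, and its last row and column vanish. So $(s_m)$ is the sequence that the lemma attaches to the leading $(N-1)\times(N-1)$ blocks of $A$ and $B'$.

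For fixed $m$, the expression
$$\|(y_1,\dots,y_N)\|=\Big(\sum_{i,k=1}^N b_{ik}\,a_{ik}^m\;y_i^*y_k\Big)^{1/2}$$
is the square root of a positive semidefinite Hermitian form. It is therefore a seminorm on $N$-tuples of vectors. The tuples $(x_1,\dots,x_N)$ and $(x_N,\dots,x_N)$ have seminorms $t_{m+1}$ and $\sqrt{a_{NN}}\,t_m\le t_m$, and their difference has seminorm $s_m$. The triangle inequality gives
$$t_{m+1}-t_m\;\le\;s_m\;\le\;t_{m+1}+t_m.\tag{2.1}$$

The polynomial $\Delta p(x)=p(x+1)-p(x)$ has degree less than $N-1$. For $0\le j\le N-2$, the right half of (2.1) and the hypothesis on $p$ give
$$s_j\le(-1)^{N-2-j}p(j+1)+(-1)^{N-1-j}p(j)=(-1)^{N-2-j}\Delta p(j).$$
So the induction hypothesis applies to $(s_m)$ and $\Delta p$. Together with the left half of (2.1), it yields
$$t_{m+1}-t_m\le s_m\le p(m+1)-p(m)\qquad(m\ge N-2).$$
Since $t_{N-1}\le p(N-1)$, summing gives $t_m\le p(m)$ for all $m\ge N-1$. ∎

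## 3. Proof of Theorem 1

Replacing $f(z)$ by $f(\rho z)$ and $\rho$ by $1$ changes neither the signs of the coefficients nor the product $c'\mathcal C$. We may therefore assume $\rho=1$.

Let
$$L_j(x)=\prod_{0\le i\le N-1,\ i\ne j}\frac{x-i}{j-i}\qquad(0\le j\le N-1)$$
be the Lagrange polynomials for the nodes $0,\dots,N-1$, and put $\ell_j=L_j(M)$. Every polynomial $p$ of degree less than $N$ satisfies
$$p(M)=\sum_{j=0}^{N-1}\ell_j\,p(j).\tag{3.1}$$
For $M\ge N$, separating the factors with $i<j$ from those with $i>j$ gives
$$\ell_j=(-1)^{N-1-j}\binom Mj\binom{M-j-1}{N-j-1}\ne0.$$
Thus $\mathcal C=\sum_j\ell_j^2/c_j$ whenever all $c_j>0$.

**(2)⇒(1).** If all coefficients of $f$ are nonnegative, the Schur product theorem gives (1). Otherwise $M\ge N$, all $c_j>0$, and $-1/\mathcal C\le c'<0$.

Fix $A\in\mathcal P_N(\overline D(0,1))$ and $v\in\mathbb C^N$. Take $b_{ik}=\overline{v_i}v_k$ in Lemma 2, so that $t_m^2=v^*A^{\circ m}v$. Let $p$ be the polynomial of degree less than $N$ with
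$$p(j)=(-1)^{N-1-j}t_j\qquad(0\le j\le N-1).\tag{3.2}$$
The lemma gives $0\le t_M\le p(M)$. By (3.1) and the Cauchy–Schwarz inequality,
$$t_M^2\le\Big(\sum_{j=0}^{N-1}\ell_j\,p(j)\Big)^2\le\mathcal C\sum_{j=0}^{N-1}c_jt_j^2.$$
Hence $v^*f[A]v=\sum_jc_jt_j^2+c't_M^2\ge0$.

**(1)⇒(3).** This is immediate.

**(3)⇒(2).** For $q,r\in(0,1)$, the matrix $A=(rq^{i+k})_{i,k=0}^{N-1}$ has rank one and lies in $\mathcal P_N((0,1))$. Given a real polynomial $p$ of degree less than $N$, define $v\in\mathbb R^N$ by
$$\sum_{i=0}^{N-1}v_ix^i=p\Big(\frac{1-x}{1-q}\Big).$$
Then, for every integer $m\ge0$,
$$v^*A^{\circ m}v=r^m\Big(\sum_{i=0}^{N-1}v_iq^{im}\Big)^2=r^m\,p\Big(\frac{1-q^m}{1-q}\Big)^2.\tag{3.3}$$
Letting $q\to1$ in $v^*f[A]v\ge0$ gives
$$\sum_{j=0}^{N-1}c_jr^jp(j)^2+c'r^Mp(M)^2\ge0.\tag{3.4}$$
By continuity, this also holds at $r=1$.

If $M<N$, taking $p=L_j$ in (3.4) shows that the coefficient of $z^j$ in $f$ is nonnegative, as required.

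If $M\ge N$, taking $p=L_j$ gives
$$c_j+c'r^{M-j}\ell_j^2\ge0\qquad(0<r\le1).$$
Letting $r\to0$ shows that $c_j\ge0$, which settles the case $c'\ge0$. If $c'<0$, setting $r=1$ shows that every $c_j>0$. In that case choose $p$ with $p(j)=\ell_j/c_j$ for $0\le j\le N-1$. Then $p(M)=\mathcal C>0$ by (3.1), and (3.4) at $r=1$ reads $\mathcal C+c'\mathcal C^2\ge0$. Thus $c'\ge-1/\mathcal C$. ∎

## 4. Several negative coefficients

The polynomial in (3.2) does not depend on $M$. The same proof therefore handles any number of negative terms at once.

**Theorem 3.** *Let $\rho>0$ and $N\ge1$. Let $f(z)=\sum_{m\ge0}c_mz^m$ have real coefficients, with $\sum_m|c_m|\rho^m<\infty$ and $c_m\le0$ for all $m\ge N$. Then assertions (1) and (3) of Theorem 1 are each equivalent to the condition that*
$$\sum_{m\ge N}|c_m|\rho^mp(m)^2\le\sum_{j=0}^{N-1}c_j\rho^jp(j)^2\tag{4.1}$$
*for every real polynomial $p$ of degree less than $N$.*

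*Proof.* Again take $\rho=1$. Clearly (1) implies (3).

Assume (3), and take $A$ and $v$ as in (3.3). For each $R\ge N$, the inequality $v^*f[A]v\ge0$ implies
$$\sum_{m=N}^R|c_m|\,v^*A^{\circ m}v\le\sum_{j=0}^{N-1}c_j\,v^*A^{\circ j}v.$$
Let $q,r\to1$ and then $R\to\infty$ to obtain (4.1).

Assume (4.1). Given $A\in\mathcal P_N(\overline D(0,1))$ and $v\in\mathbb C^N$, choose $p$ as in (3.2). Then $t_j^2=p(j)^2$ for $j<N$, and $t_m^2\le p(m)^2$ for $m\ge N$ by Lemma 2. Hence
$$v^*f[A]v=\sum_{m\ge0}c_mt_m^2\ge\sum_{m\ge0}c_mp(m)^2\ge0,$$
which proves (1). ∎

**Corollary 4.** *Let $c_0,\dots,c_{N-1}>0$. Let $g(z)=\sum_{m\ge N}g_mz^m$, with $g_m\ge0$ and $\sum_m g_m\rho^mm^{2N-2}<\infty$. The least $\kappa\ge0$ for which $\kappa\sum_{j<N}c_jz^j-g(z)$ preserves positivity on $\mathcal P_N(\overline D(0,\rho))$ is the largest eigenvalue of*
$$G=\Bigg(\sum_{m\ge N}\frac{g_m\rho^mL_j(m)L_k(m)}{\sqrt{c_jc_k\rho^{j+k}}}\Bigg)_{j,k=0}^{N-1}.$$

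*Proof.* In the coordinates $\xi_j=\sqrt{c_j\rho^j}\,p(j)$, condition (4.1) for this function reads $\xi^TG\xi\le\kappa\,\xi^T\xi$ for all $\xi\in\mathbb R^N$. ∎

The sufficient constant in [1, Theorem 1.3] is the trace of $G$, and Corollary 4 replaces it by the exact value. For entries in $(0,\rho)$, optimal domination constants are given in [3]. The addition here is that, for these series, the constant does not increase on passing to the complex disc.

## 5. Sources of the ideas

When $A$ and $B$ have rank one, $t_m$ is the modulus of a power sum $\sum_i\beta_iz_i^m$ with $|z_i|\le1$. Bounding one such sum by $N$ consecutive ones is the subject of Turán's first main theorem [10], whose sharp constant is due to Makai [9] and de Bruijn [4]. Lemma 2 can be viewed as a version for vectors. Passing from $B$ to $B'$ corresponds to the classical elimination of one term by replacing $\beta_i$ with $\beta_i(z_i-z_N)$.

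Lowering the dimension by multiplying entrywise by a matrix with zero last row and column also underlies the argument of FitzGerald and Horn [5]. They use a Schur complement and integrate a derivative. Here we use the Gram matrix of the differences $x_i-x_N$ and the triangle inequality.

The necessity argument is a direct form of the standard method of letting test points coalesce. Geometric progressions are used as test vectors in [2, 8]. The left side of (3.4), as a function of the coefficients of $p$, is the quadratic form of the Euler–Hankel matrix of [3] at $x=r$.
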